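# Dimension-free Berry–Esseen bounds beyond convex sets, with applications to nonlinear statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a standardized sum of independent random vectors in $\mathbb R^d$ with Lyapunov sum $\gamma$. We prove that the error of normal approximation on a set $A$ is at most $CK\gamma$, with $C$ absolute, whenever the boundary of $A$ is null and meets each $j$-dimensional affine subspace in at most $K^j$ components. Convex sets have $K=2$, and the dependence on $K$ is optimal. We also prove that the Lévy–Prokhorov distance from $W$ to the normal law is at most $C\gamma$ in every dimension. For polynomial statistics we find the sharp dimension threshold $d=o(\sqrt n)$. The bounds on sets extend to statistics with a random remainder, and we give applications to non-regular M-estimators.

## 1. Introduction

Take independent observations $X_1,\dots,X_n$ and centered vectors $\xi_i=h_i(X_i)\in\mathbb R^d$ normalized by $\sum_i\mathbb E\xi_i\xi_i^\top=I_d$. Put
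$$W=\sum_{i=1}^n\xi_i,\qquad \gamma=\sum_{i=1}^n\mathbb E|\xi_i|^3,\qquad \delta=\Big(\sum_{i=1}^n\mathbb E|\xi_i|^4\Big)^{1/2},$$
and let $Z\sim N(0,I_d)$. Many statistics have the form $g(W)$ or $g(T)$, where $T=W+D$ and $D$ is a remainder depending on the whole sample. Their laws are determined by sets $\{g\le t\}$, which are seldom convex.

For convex $A$, Shao and Zhang [22] extended the univariate theorem of Chen and Shao [10] to
$$|\mathbb P(T\in A)-\mathbb P(Z\in A)|\le 259d^{1/2}\gamma+2\mathbb E\{|W|\Delta\}+2\sum_i\mathbb E\{|\xi_i||\Delta-\Delta^{(i)}|\},\tag{1.1}$$
where $\Delta\ge|D|$ and $\Delta^{(i)}$ is independent of $X_i$. Cai, Yang and Zhang [8] obtained versions with leading factor $d^{1/4}$. When $D=0$, Bentkus [5] proved the bound $Cd^{1/4}\gamma$ and asked whether $d^{1/4}$ can be removed. Ling [18] recently showed that it can. Zhilova [28] proved the bound $C\min(\gamma,\delta)$, improving on Fang and Koike [11]. All of these results concern convex sets.

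Less is known about other sets. The inequalities of Bhattacharya and Ranga Rao [6] and Sweeting [23] cover all Borel sets, with constants depending on $d$. In fixed dimension, Yurinskii [25] obtained the rate $n^{-1/2}$ in the Lévy–Prokhorov metric. The dimension-explicit Prokhorov bounds known to us involve fractional powers. Yurinskii's coupling gives $(d\gamma)^{1/4}$ up to a logarithm (see [9] for refinements), and quadratic Wasserstein bounds give $\delta^{2/3}$ (see [7, 26] and [28, Section 2.1]).

This paper shows that a dimension-free Berry–Esseen theorem does not need convexity. A topological condition on the sections of the boundary suffices. For arbitrary Borel sets, the theorem holds in the Prokhorov sense.

The proof has three main ingredients. A Rademacher sum can be coupled with a Gaussian vector so that the difference usually lies in a zonotope whose edge lengths add up to $O(\gamma)$. Thickening a topologically simple boundary by such a zonotope adds little Gaussian mass. Finally, an iteration over independent blocks removes the probability that the coupling fails. The reduction to Rademacher sums by random swaps is used in [28], and random partitions into blocks are used in [18, 28]. Other borrowed ideas are credited where they appear.

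We write $|\cdot|$ for the Euclidean norm, $\mathbb B$ for the unit ball, $A^r=\{x:\operatorname{dist}(x,A)\le r\}$, $\|\cdot\|_q$ for the $L_q$ norm and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. Total variation distance is $d_{TV}=\sup_B|\mathbb P(\cdot\in B)-\mathbb P(\cdot\in B)|$. The letters $c,C$ denote positive **absolute** constants, which may change from line to line.

Section 2 states the main results and Section 3 gives applications. Their proofs are in Sections 4 and 5, and three elementary lemmas are proved in the Appendix.

## 2. Main results

Let $K\ge1$. Call a Borel set $A\subset\mathbb R^d$ **$K$-tame** if $\partial A$ is contained in a closed Lebesgue-null set $F$ such that
$$F\cap\Pi\ \text{ has at most }K^{\dim\Pi}\text{ connected components}\tag{2.1}$$
for every affine subspace $\Pi$ of positive dimension. This property is affine invariant. Conditions of this kind go back to Vitushkin; see [24, 27].

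**Theorem 2.1.** *For every $K$-tame set $A$,*
$$|\mathbb P(W\in A)-\mathbb P(Z\in A)|\le CK\gamma .$$

**Remark 2.1.** In the following examples $K$ does not depend on $d$.

(a) Convex sets are $2$-tame. Indeed, $\partial A\cap\Pi$ is either convex or the boundary in $\Pi$ of a convex set with interior. So Theorem 2.1 contains the theorem of [18], apart from the value of the constant.

(b) Say that $A$ has **degree at most $m$** if membership in $A$ is determined by the signs of polynomials whose degrees add up to at most $m$. Then $\partial A$ lies in the zero set of a nonzero polynomial of degree at most $m$. That zero set meets a $j$-dimensional affine subspace in at most $m(2m-1)^{j-1}$ components [19], so $A$ is $2m$-tame.

(c) If $f$ is a linear combination of $s$ Gaussian densities, Khovanskii's bound (see [12]) shows that $\{f>0\}$ is $K$-tame with $K$ depending only on $s$.

(d) Any Boolean combination of a $K_1$-tame set and a $K_2$-tame set is $(K_1+K_2)$-tame.

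**Remark 2.2.** The order $K\gamma$ is optimal. Let $W$ be a normalized sum of $n$ Rademacher variables, and let $A$ consist of its $K\le\sqrt n$ atoms nearest to $0$. Then $\mathbb P(W\in A)\ge cK\gamma$, while $\mathbb P(Z\in A)=0$.

The next theorem requires no condition on the set.

**Theorem 2.2.** *Let $\lambda=\min\{\gamma,\ \delta\sqrt{\log(3d)}\}$. For every Borel set $A$,*
$$\mathbb P(W\in A)\le\mathbb P(Z\in A^{C\lambda})+C\lambda .$$
*Equivalently, by Strassen's theorem, $W$ and $Z$ can be coupled so that $\mathbb P(|W-Z|>C\lambda)\le C\lambda$.*

For algebraic boundaries there is also a fourth-moment bound without a logarithm.

**Theorem 2.3.** *If $A$ has degree at most $m\ge1$, then*
$$|\mathbb P(W\in A)-\mathbb P(Z\in A)|\le Cm\min(\gamma,\delta).$$
*In particular, this bounds the Kolmogorov distance between $f(W)$ and $f(Z)$ for every polynomial $f$ of degree at most $m$.*

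**Remark 2.3.** Let $\xi_i=X_i/\sqrt n$, with $X_i$ i.i.d. and $\mathbb E|X_1|^4\le Cd^2$, so that $\delta\le Cd/\sqrt n$. Then every polynomial statistic of bounded degree has a valid Gaussian approximation when $d=o(\sqrt n)$. Section 5.2 shows that this condition is needed already for cubics. It also shows that the Prokhorov distance can be of order $d/\sqrt n$. For polynomials in all the individual summands, the exponent of $n$ in the rate must deteriorate with the degree [13].

We now allow a remainder. Let $\Delta\ge|D|$ be a square-integrable function of $X_1,\dots,X_n$. Let $\Delta^{(i)}$ be its value when $X_i$ is replaced by an independent copy, and put
$$\sigma_i=\|\Delta-\Delta^{(i)}\|_2,\qquad\sigma^2=\sum_i\sigma_i^2 .$$

**Theorem 2.4.** *If $A$ is $K$-tame, then*
$$|\mathbb P(T\in A)-\mathbb P(Z\in A)|\le CK\{\gamma+\sqrt d\,(\mathbb E\Delta+\sigma)\}.$$
*If $A$ has degree at most $m\ge1$, the left side is at most $Cm\{\min(\gamma,\delta)+\mathbb E\Delta+\sigma\}$.*

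**Remark 2.4.** By Cauchy–Schwarz, the last two terms of (1.1) are at most $2\sqrt d(\|\Delta\|_2+\sigma)$. Theorem 2.4 extends that form of (1.1) to all tame sets and removes $d^{1/2}$ from its first term. For convex sets, the remainder terms in [8] depend more mildly on $d$.

We do not know whether $\gamma$ can be replaced by $\delta$ in Theorem 2.1, as it can for convex sets [28]. Nor do we know whether the logarithm in Theorem 2.2 is needed.

## 3. Applications

The estimators below need not be asymptotically normal. We compare each with the same estimator computed from Gaussian data.

### 3.1. Z-estimators without identification

Let $(M_i,b_i)\in\mathbb R^{s\times s}\times\mathbb R^s$ be independent and square integrable, with sum $(M,b)$. Let $\hat\theta$ solve $\sum_i(M_i\theta-b_i)=0$, and put $\hat\theta=0$ if $M$ is singular. Examples include least squares with random design and just-identified instrumental variables.

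Write $(M,b)=\mathbb E(M,b)+\Gamma W$, where $\Gamma$ is an injective linear map and $W$ is standardized. Let $\theta^G$ be the estimator obtained when $W$ is replaced by $Z$.

**Theorem 3.1.** *For all $u\in\mathbb R^s$ and $t\in\mathbb R$,*
$$|\mathbb P(\langle u,\hat\theta\rangle\le t)-\mathbb P(\langle u,\theta^G\rangle\le t)|\le Cs\min(\gamma,\delta).$$

No assumption is made on $\mathbb EM$, so arbitrarily weak instruments are allowed. The Z-estimator bounds in [22] require the Jacobian to be bounded away from singularity.

### 3.2. Penalized M-estimators

Let $Y=X\theta_0+e$, where $X$ is a fixed $n\times d$ matrix of rank $d$ with leverages $h_{ii}$. The errors $e_i$ are independent and centered with unit variance. Let $\hat\theta$ minimize $\frac12|Y-X\theta|^2+\operatorname{pen}(\theta)$, where the penalty is proper, convex and lower semicontinuous. Let $\theta^G$ be the same estimator under standard normal errors.

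**Theorem 3.2.** *The Lévy–Prokhorov distance between $(X^\top X)^{1/2}\hat\theta$ and $(X^\top X)^{1/2}\theta^G$ is at most*
$$C\min\Big\{\sum_ih_{ii}^{3/2}\mathbb E|e_i|^3,\ \Big(\log(3d)\sum_ih_{ii}^2\mathbb Ee_i^4\Big)^{1/2}\Big\}.$$

The bound is uniform in $\theta_0$ and in the penalty. It covers the Lasso and all convex constraints.

## 4. Proofs of main results

Throughout, $p\in\{3,4\}$ and $\beta=(\sum_i\mathbb E|\xi_i|^p)^{1/(p-2)}$. Thus $\beta$ is $\gamma$ or $\delta$. In the proofs we may assume that $\beta$ is below a small absolute constant, since otherwise the assertions are trivial.

### 4.1. Three inequalities

A zonotope $\sum_l[-w_l/2,w_l/2]$ has **length** $\sum_l|w_l|$. Let $\mathcal H_3(r)$ be the family of such zonotopes of length at most $r$. Let $\mathcal H_4(r)$ be the family of centered closed balls of radius at most $r$. In both cases the members lie in $r\mathbb B$, and $\mathcal H_p(r)+\mathcal H_p(r')\subset\mathcal H_p(r+r')$.

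For every matrix $M$ with $d$ rows,
$$M\mathbb B\ \text{ is contained in a member of }\ \mathcal H_3(8\|M\|_{HS}).\tag{4.1}$$
To see this, take independent standard Gaussian vectors $Z_l$. Almost surely, for large $N$, we have $\frac2N\sum_{l\le N}|\langle\theta,Z_l\rangle|\ge1$ for all unit $\theta$, and $\frac1N\sum_{l\le N}|MZ_l|\le2\|M\|_{HS}$. The first inequality says that $\mathbb B\subset\sum_l[-2Z_l/N,2Z_l/N]$. Now apply $M$.

**Proposition 4.1.** *For a Borel set $A$, let*
$$\omega(r)=\sup\{\mathbb P(x+Z/3\in\partial A+H):x\in\mathbb R^d,\ H\in\mathcal H_p(r)\}.$$
*Then*
$$|\mathbb P(W\in A)-\mathbb P(Z\in A)|\le C\beta+2\sum_{j\ge1}2^{-j}\omega(Cj\beta).$$

**Proposition 4.2.** *(i) If $F$ is closed, null and satisfies (2.1), then $\mathbb P(Z\in F+H)\le CKr$ for all $H\in\mathcal H_3(r)$.*

*(ii) If $F$ is the zero set of a nonzero polynomial of degree at most $m$, then $\mathbb P(Z\in F^r)\le Cmr$.*

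The third result is a randomized concentration inequality.

**Proposition 4.3.** *In case (i) of Proposition 4.2, let $p=3$ and $(a,b)=(K\sqrt d,K)$. In case (ii), let $p\in\{3,4\}$ and $(a,b)=(m,m)$. Then*
$$\mathbb P(\operatorname{dist}(W,F)\le\Delta)\le C\{b\beta+a(\mathbb E\Delta+\sigma)\}.$$

### 4.2. Proofs of Theorems 2.1, 2.3 and 2.4

The hypotheses of Proposition 4.2 are affine invariant. Hence $\omega(r)\le CKr$ for a $K$-tame set and $p=3$. Likewise $\omega(r)\le Cmr$ for a set of degree at most $m$ and either value of $p$. Proposition 4.1 now gives Theorems 2.1 and 2.3.

If exactly one of $W$ and $T$ lies in $A$, the segment between them meets $\partial A\subset F$. Then $\operatorname{dist}(W,F)\le\Delta$, so Theorem 2.4 follows from Proposition 4.3. ∎

### 4.3. Proof of Proposition 4.1

Let $\varepsilon_i$ be Rademacher and $g_i$ standard normal variables, independent of each other and of everything else. The next three lemmas are proved in the Appendix.

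**Lemma 4.4.** *Let $Y_i$ be independent and centered with $\sum_i\operatorname{Cov}Y_i\preceq I_d$. Let $Y^*$ be centered Gaussian with that total covariance, and let $G$ be an independent Gaussian vector with covariance $\succeq s^2I_d$. Then*
$$d_{TV}\Big(G+\sum_iY_i,\ G+Y^*\Big)\le C\min\Big\{s^{-3}\sum_i\mathbb E|Y_i|^3,\ \ s^{-3}\kappa+s^{-4}\sum_i\mathbb E|Y_i|^4\Big\},$$
*where $\kappa=\|\sum_i\mathbb EY_i^{\otimes3}\|_{HS}\le(\sum_i\mathbb E|Y_i|^4)^{1/2}$. Also $d_{TV}(G+x,G)\le|x|/s$.*

**Lemma 4.5.** *There are independent pairs $(y_i,v_i)$ of random vectors such that*
$$W\overset d=\sum_i(y_i+\varepsilon_iv_i),\qquad d_{TV}\Big(\sum_i(y_i+g_iv_i),Z\Big)\le C\beta,$$
*and, with probability at least $1-C\beta^2$,*
$$\tfrac38I_d\preceq\sum_iv_iv_i^\top\preceq I_d,\qquad\sum_i|v_i|^4\le17\beta^2,\qquad\sum_i|v_i|^p\le17\beta^{p-2}.\tag{4.2}$$

By conditioning, it therefore suffices to compare $x+S$ with $x+G$, uniformly in $x$, where
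$$S=\sum_i\varepsilon_iv_i,\qquad G=\sum_ig_iv_i,$$
and the $v_i$ are deterministic vectors satisfying (4.2). Zero vectors are discarded.

**Lemma 4.6.** *Let $\beta\le\lambda\le c$, $k=\lceil4\log(1/\lambda)\rceil$ and $t=1/(16k)$. The indices can be partitioned into blocks $\mathcal I_0,\dots,\mathcal I_k$ with the following properties. Write $S_j,G_j$ for the corresponding parts of $S,G$, and $\Sigma_j$ for their common covariance. Then $\Sigma_0\succeq I_d/9$ and, for $1\le j\le k$,*
$$tI_d\preceq\Sigma_j\preceq8tI_d,\qquad\sum_{i\in\mathcal I_j}|v_i|^4\le Ct\beta^2,\qquad\sum_{i\in\mathcal I_j}|v_i|^p\le Ct\beta^{p-2},\tag{4.3}$$
$$d_{TV}(S_0+G_j,\ G_0+G_j)\le C\lambda,\qquad d_{TV}(G_0+S_1+\dots+S_k,\ G)\le C\lambda.\tag{4.4}$$

The next lemma uses the transport flow of Otto and Villani [20], which Bonis [7] applied to sums. We need to control the displacement one summand at a time, and not only its norm.

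**Lemma 4.7.** *If $\sum_iu_iu_i^\top=I_d$, there is a coupling of $V=\sum_i\varepsilon_iu_i$ and $Z$ such that*
$$Z-V=\sum_i\eta_i|u_i|^2u_i,\qquad\mathbb E\eta_i^2\le C\ \text{ for every }i.$$

*Proof.* For $0<\tau<1$ put $a=\sqrt{1-\tau}$ and $V_\tau=aV+\sqrt\tau N$, with $N$ an independent standard Gaussian vector. The vector field
$$b_\tau(x)=\mathbb E[\dot V_\tau\mid V_\tau=x]=\frac x{2\tau}-\frac{\mathbb E[V\mid V_\tau=x]}{2a\tau}$$
is smooth. Since $V$ is bounded, it is Lipschitz in $x$, locally uniformly in $\tau$. The laws of $V_\tau$ solve the continuity equation with this field. Hence the solution of $\dot Y_\tau=b_\tau(Y_\tau)$ with $Y_{1/2}\overset d=V_{1/2}$ satisfies $Y_\tau\overset d=V_\tau$ for all $\tau$ [1, Section 8.1].

Put $s_i=a|u_i|/\sqrt\tau$ and $N_i=\langle N,u_i\rangle/|u_i|$. Since $N=\sum_i\langle N,u_i\rangle u_i$,
$$2a\,b_\tau=\sum_i\zeta_{i,\tau}u_i,\qquad\zeta_{i,\tau}(x)=\mathbb E[s_iN_i-\varepsilon_i\mid V_\tau=x].$$
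Condition on $V_\tau$ and also on all signs other than $\varepsilon_i$. The conditional expectation then depends only on $y=s_i\varepsilon_i+N_i$, and it equals
$$s_iy-(1+s_i^2)\tanh(s_iy).$$
For $s_i\le1$ this has $L_2$ norm at most $Cs_i^3$. For $s_i\ge1$ we have $\|s_iN_i-\varepsilon_i\|_2\le2s_i$. By Jensen's inequality, $\|\zeta_{i,\tau}(Y_\tau)\|_2\le C\min(s_i,s_i^3)$. Therefore
$$\int_0^1\frac{\|\zeta_{i,\tau}(Y_\tau)\|_2}{2a}\,d\tau\le C\int_0^\infty\min\Big(\frac{|u_i|}{\tau^{1/2}},\frac{|u_i|^3}{\tau^{3/2}}\Big)d\tau=4C|u_i|^2 .$$
So $Y_\tau$ has $L_2$ limits $Y_0\overset d=V$ and $Y_1\overset d=Z$. Take $\eta_i=|u_i|^{-2}\int_0^1\zeta_{i,\tau}(Y_\tau)\,d\tau/(2a)$. ∎

*Proof of Proposition 4.1.* Apply Lemma 4.6 with $\lambda=\beta$.

*Step 1: coupling one block.* For $1\le j\le k$ we construct a set $H_j\in\mathcal H_p(C\beta)$ and a vector $\tilde S_j$, independent of the other blocks, such that
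$$\tilde S_j-S_j\in H_j\ \text{ a.s.},\qquad d_{TV}(\tilde S_j,G_j)\le\tfrac14.\tag{4.5}$$
Apply Lemma 4.7 to $u_i=\Sigma_j^{-1/2}v_i$, $i\in\mathcal I_j$. This gives $G_j'\overset d=G_j$ with $G_j'-S_j=\sum_i\eta_i|u_i|^2v_i$.

If $p=4$, then (4.3) and $\sum_iu_iu_i^\top=I_d$ give
$$\mathbb E|G_j'-S_j|^2\le8t\sum_i|u_i|^4\,\mathbb E\eta_i^2\le C\beta^2.$$

If $p=3$, write $G_j'-S_j=Mz$, where $M$ has columns $|u_i||v_i|^{-1/2}v_i$ and $z_i=\eta_i|u_i||v_i|^{1/2}$. Both $\|M\|_{HS}^2$ and $\mathbb E|z|^2$ are at most $C\sum_i|u_i|^2|v_i|\le C\gamma$. Thus $G_j'-S_j\in C\sqrt\gamma\,M\mathbb B$ with probability at least $3/4$. By (4.1), this ellipsoid lies in a member of $\mathcal H_3(C\gamma)$.

In both cases $G_j'-S_j\in H_j$ with probability at least $3/4$, for a suitable $H_j$. Put $\tilde S_j=G_j'$ on that event and $\tilde S_j=S_j$ otherwise.

*Step 2: iteration.* The argument is in the spirit of Sweeting [23]. Let $T_0=\emptyset$ and $T_j=\partial A+H_1+\dots+H_j$. Put $A_j^+=A\cup T_j$, $A_j^-=A\setminus T_j$ and $R_j=S_{j+1}+\dots+S_k$. Define
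$$\psi_j^\pm(x)=\mathbb P(x+S_0+R_j\in A_j^\pm)-\mathbb P(x+G_0+R_j\in A_j^\pm),\qquad\rho_j=\max_\pm\sup_x|\psi_j^\pm(x)|.$$

Let $B$ be either of $A_{j-1}^\pm$, and let $h\in H_j$. If $z+h\notin T_j$, then $z\notin T_{j-1}$ and the segment $[z,z+h]$ misses $\partial A$. In that case $z\in B$ if and only if $z+h\in A$. Consequently
$$\mathbf 1_{A_j^-}(z+h)\le\mathbf 1_B(z)\le\mathbf 1_{A_j^+}(z+h)\quad\text{for all }z.$$
Take $h=\tilde S_j-S_j$ and note that $A_j^+\setminus A_j^-=T_j$. We obtain
$$\rho_{j-1}\le\sup_x\mathbb P(x+G_0+\tilde S_j+R_j\in T_j)+\max_\pm\sup_x|\mathbb E\psi_j^\pm(x+\tilde S_j)|.$$

The first term is at most $\omega(Cj\beta)$, because $G_0$ is distributed as $Z/3$ plus an independent vector. For the second term, (4.4) gives $|\mathbb E\psi_j^\pm(x+G_j)|\le C\beta$. By (4.5), replacing $G_j$ with $\tilde S_j$ costs at most $\rho_j/2$. Hence
$$\rho_{j-1}\le\omega(Cj\beta)+C\beta+\rho_j/2.$$
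Since $\rho_k\le1$ and $2^{-k}\le\beta$, it follows that $\rho_0\le C\beta+2\sum_j2^{-j}\omega(Cj\beta)$. The second part of (4.4) and Lemma 4.5 complete the proof. ∎

### 4.4. Proof of Proposition 4.2

Part (i) is a Gaussian form of Vitushkin's counting method [24]. Volume bounds for Euclidean tubes, with constants depending on $d$, can be found in [4, 27].

*Proof of (i).* We may assume $Kr\le1$. For a closed set $X$, let $b(X)$ be the dimension of the space of locally constant real functions on $X$. It is at most the number of components of $X$, and it vanishes only when $X=\emptyset$. Locally constant functions on closed sets $X,Y$ glue together whenever they agree on $X\cap Y$. Hence
$$b(X)+b(Y)\le b(X\cup Y)+b(X\cap Y).\tag{4.6}$$

For a convex polyhedron $P$, possibly unbounded, put
$$n_P(x)=b(F\cap(x+P)),\qquad\bar n(P)=\sup_x\mathbb E\,n_P(x+Z).$$
The function $n_P$ is universally measurable. Indeed, $n_P(x)\ge l$ says that there is a partition into $l$ nonempty closed sets, which is an analytic condition on $x$.

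We claim that for $0<|w|\le1$,
$$\bar n(P+[0,w])\le(1+C|w|)\,\bar n(P)+|w|\,\bar n(P+\mathbb Rw).\tag{4.7}$$
Write $w=he$ with $|e|=1$, and fix $y\in\mathbb R^d$. Put
$$f(s)=n_P(y+se),\qquad f_1(s)=n_{P+[0,w]}(y+se),\qquad f_\infty=n_{P+\mathbb Rw}(y).$$
Fix $s_0\in[0,h)$ and let $s_i=s_0+ih$. For an interval $J\subset\mathbb R$ write $F_J=F\cap(y+P+Je)$. Since $P$ is convex, $F_{J}\cap F_{J'}=F_{\{s\}}$ whenever $J,J'$ are adjacent closed intervals with common endpoint $s$.

Start from $F_{(-\infty,s_l]}$. Adjoin the sets $F_{[s_i,s_{i+1}]}$ for $i=l,\dots,l'$ one at a time, and then adjoin $F_{[s_{l'+1},\infty)}$. Applying (4.6) at each step gives
$$\sum_{i=l}^{l'}f_1(s_i)\le f_\infty+\sum_{i=l}^{l'+1}f(s_i).$$
Let $\varphi$ be the standard normal density. For each $u>0$, the set $\{i:\varphi(s_i)>u\}$ is a finite, possibly empty, interval of integers. Apply the last inequality to it, and integrate over $0<u<\varphi(0)$ and over $s_0$. The result is
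$$\int f_1\varphi\le hf_\infty+\int f(s)\max\{\varphi(s),\varphi(s-h)\}\,ds .$$
The maximum is at most $\varphi(s)+Ch(\varphi*\varphi)(s)$. Average over $y=x+Z-\langle Z,e\rangle e$. The term with $\varphi*\varphi$ is an average over translates of $Z$, so it contributes at most $Ch\,\bar n(P)$. This proves (4.7).

Now apply (4.7) successively to the generators $w_l$ of $H$. We have $\bar n(\{0\})=0$ because $F$ is null. By (2.1), $\bar n(\operatorname{span}\{w_l:l\in J\})\le K^{|J|}$. Therefore
$$\mathbb P(Z\in F+H)\le\bar n(H)\le e^{Cr}\sum_{J\ne\emptyset}\prod_{l\in J}K|w_l|\le e^{Cr}(e^{Kr}-1)\le CKr.\qquad∎$$

Part (ii) uses the rotation argument of Kane [14]. Derivative estimates that imply such a bound with a higher power of $m$ appear in [15]. We need two classical facts.

* **Cartan's lemma** [17, Chapter I]. Given $N$ points of $\mathbb C$ and $h>0$, there are discs whose radii add up to at most $2h$, outside which the $l$-th nearest of the points is at distance at least $lh/N$ for every $l$. In particular, the product of the distances is at least $(h/e)^N$ outside the discs.
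* **Kolmogorov's inequality** [16]. If $g$ is analytic with nonnegative real part in the unit disc and $g(0)$ is real, then $\{\theta\in[0,2\pi]:|g(e^{\mathrm i\theta})|>u\}$ has measure at most $Cg(0)/u$.

*Proof of (ii).* Let $F=\{f=0\}$ and $R=44r$, and assume $mr\le c$. Let $Z'$ be an independent copy of $Z$.

Suppose that $f(x)\ne0$ and $f(x+y)=0$ with $|y|\le r$. Expand $f(x+\cdot)=\sum_jf_j$ into homogeneous parts. For some $j\ge1$ we have $|f_j(y)|\ge2^{-j}|f(x)|$. Thus $|f_j(u)|\ge(2r)^{-j}|f(x)|$ for $u=y/|y|$.

The coefficient of $z^j$ in $f(x\cos z+Z'\sin z)$ is $f_j(Z')$ plus a polynomial of lower degree in $Z'$. As a polynomial in $\langle Z',u\rangle$, it has degree $j$ and leading coefficient $f_j(u)$. By Cartan's lemma with $h=1/4$, its modulus is at least $(22r)^{-j}|f(x)|$ with probability at least $1/2$. Cauchy's estimate then gives
$$\mathbb P(Z\in F^r)\le2\,\mathbb P\Big(\max_{z\in\mathbb C,\,|z|\le R}|f(Z\cos z+Z'\sin z)|\ge2|f(Z)|\Big).$$
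The law of $(Z,Z')$ is invariant under rotations of the pair. So it suffices to show, for every nonzero trigonometric polynomial $q$ of degree at most $m$, that
$$\Big\{\theta\in[0,2\pi]:\max_{|z|\le R}|q(\theta+z)|\ge2|q(\theta)|\Big\}\ \text{ has measure at most }CmR.\tag{4.8}$$

Factor $q(z)=\alpha e^{-\mathrm imz}\prod_{l\le N}(e^{\mathrm iz}-\zeta_l)$ with $N\le2m$, and put $w_l=(1-\zeta_le^{-\mathrm i\theta})^{-1}$. Use $\log|1+v|\le\operatorname{Re}v+|v|^2/2$ and $|e^{\mathrm iz}-1|\le2R$ to get
$$\log\Big|\frac{q(\theta+z)}{q(\theta)}\Big|\le mR+2R\Big|\sum_lw_l\Big|+2R^2\sum_l|w_l|^2.$$

By Cartan's lemma with $h=20mR$, the last term is at most $1/25$ outside a set of measure $CmR$. For the middle term, note that $w_l=1-(1-e^{\mathrm i\theta}/\zeta_l)^{-1}$ when $|\zeta_l|>1$. Therefore $\sum_lw_l=N'+g_1(e^{-\mathrm i\theta})-g_2(e^{\mathrm i\theta})$, where $g_1,g_2$ have nonnegative real part in the disc and $N',g_1(0),g_2(0)\in[0,2m]$. By Kolmogorov's inequality, the middle term is at most $1/5$ outside a set of measure $CmR$. Off these two sets the total is less than $\log2$, which proves (4.8). ∎

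### 4.5. Proof of Proposition 4.3

Put $t_l=2^{-l}$ and $\kappa_l=8(l+1)^2$. Let $N$ be the largest integer with $t_N\ge256\beta^2$. We first find nested index sets $\{1,\dots,n\}=\mathcal J_0\supset\dots\supset\mathcal J_N$ such that
$$\sum_{i\in\mathcal J_l}\operatorname{Cov}\xi_i\succeq\frac{t_l}4I_d,\qquad\sum_{i\in\mathcal J_l}\mathbb E|\xi_i|^p\le\kappa_lt_l\beta^{p-2},\qquad\sum_{i\in\mathcal J_l}\sigma_i^2\le\kappa_lt_l\sigma^2.\tag{4.9}$$
At each step, retain each index independently with probability $1/2$. By Markov's inequality, one of the last two conditions fails for some $l$ with probability less than $1/4$. The matrices $B_i=\mathbb E\xi_i\xi_i^\top\mathbf 1\{|\xi_i|\le2\beta\}$ satisfy $\sum_iB_i\succeq I_d/2$ and $\sum_i\|B_i\|_{HS}^2\le2\beta^2$. By Chebyshev's inequality, the first condition fails for some $l$ with probability at most $\sum_l32\beta^2/t_l\le1/4$. So such sets exist.

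Put $\mathcal J_{N+1}=\emptyset$ and $\mathcal F_l=\sigma(X_i:i\notin\mathcal J_l)$. Let $\varrho=\operatorname{dist}(W,F)$ and $r_0=b\beta/a$. For $r\ge r_0$, we claim that
$$q_{l,r}:=\mathbb P(\varrho\le r\mid\mathcal F_l)\le C\kappa_l\,a\,r\,t_l^{-1/2},\qquad0\le l\le N+1.\tag{4.10}$$
For $l=N+1$ this is trivial, because $\sqrt{t_{N+1}}\le16\beta\le16ar$.

For $l\le N$, standardize the sum over $\mathcal J_l$. By (4.9), its moment parameter is $\beta'\le C\kappa_l\beta t_l^{-1/2}$. The event requires the standardized sum to lie within $r'=2rt_l^{-1/2}$ of an affine image of $F$. Apply Proposition 4.1 to that tube. Proposition 4.2 and (4.1) bound its Gaussian measure by $Car'$, and its function $\omega(s)$ by $C(ar'+bs)$. Hence $q_{l,r}\le C(ar'+b\beta')$, which gives (4.10).

The case $l=0$ shows that $\mathbb Eq_{l,r}\le Car$ for every $l$. Together with (4.10), this gives
$$\|q_{l,r}\|_3\le Car\,\kappa_l^{2/3}t_l^{-1/3}.$$

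For $1\le l\le N+1$, let $e_l=\kappa_l\big|\mathbb E[\Delta\mid\mathcal F_l]-\mathbb E[\Delta\mid\mathcal F_{l-1}]\big|$. The Efron–Stein inequality and (4.9) give $\|e_l\|_2\le C\kappa_l^{3/2}t_l^{1/2}\sigma$.

Since $\sum_{l\ge1}\kappa_l^{-1}<1/2$, the event $\varrho\le\Delta$ implies that either $\varrho\le\max(2\mathbb E\Delta,r_0)$, or $r_0<\varrho\le e_l$ for some $l$. The first alternative has probability at most $C(a\mathbb E\Delta+b\beta)$. For the second, $e_l$ is $\mathcal F_l$-measurable. Summing over $r=2r_0,4r_0,\dots$ and using Hölder's inequality,
$$\mathbb P(r_0<\varrho\le e_l)\le\sum_r\|q_{l,r}\|_3\,\mathbb P(e_l>r/2)^{2/3}\le Ca\kappa_l^{2/3}t_l^{-1/3}\|e_l\|_2\le Ca\sigma\kappa_l^3t_l^{1/6}.$$
The middle step uses $\sum_rr\min\{1,(2\|e_l\|_2/r)^{4/3}\}\le C\|e_l\|_2$. Summing over $l$ finishes the proof. ∎

### 4.6. Proof of Theorem 2.2

We show that a bounded perturbation gives a Rademacher sum a nearly Gaussian component. Gaussian smoothing adapted to the vectors $u_i$, together with a density comparison, is also used for convex sets in [28]. Here we need a lower bound for a truncated kernel.

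Following Ball [2], we estimate a Fourier integral by the geometric Brascamp–Lieb inequality. It states that if the $e_i$ are unit vectors, $c_i>0$ and $\sum_ic_ie_ie_i^\top=I_d$, then for $f_i\ge0$,
$$\int_{\mathbb R^d}\prod_if_i(\langle w,e_i\rangle)^{c_i}dw\le\prod_i\Big(\int_{\mathbb R}f_i\Big)^{c_i}.$$

**Lemma 4.8.** *Let $\sum_iu_iu_i^\top=I_d$ and $V=\sum_i\varepsilon_iu_i$. Let $\eta$ be either $\sum_i|u_i|^3$ or $(\log(3d)\sum_i|u_i|^4)^{1/2}$, and suppose $\eta\le c$. Then there are a random vector $U$ and a Borel set $\Lambda$ with $\mathbb P(Z\notin\Lambda)\le C\eta^{4/3}$ such that, for all Borel $B$,*
$$\mathbb P(V+U\in B,\ |U|\le C\eta)\ge\tfrac12\,\mathbb P(Z\in B\cap\Lambda).$$

*Proof.* Put $c_i=|u_i|^2$, so that $\sum_ic_i=d$ and $\sum_ic_i^2\le\eta^{4/3}$. Let $L\ge4$ be a large absolute constant, fixed at the end. Until then $C$ does not depend on $L$.

Put $q_i=L\eta|u_i|$ for the first choice of $\eta$, and $q_i=Lc_i\log(3d)$ for the second. In both cases $Q=\sum_iq_iu_iu_i^\top$ has trace $L\eta^2$. The function $\psi(s)=\sum_{l\ge1}e^{-sl^2}$ is at most $2/s$, and at most $2e^{-s}$ when $s\ge1$. So in both cases
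$$\sum_ic_i\,\psi\big(q_i/(2c_i)\big)\le4/L.\tag{4.11}$$
Take $c$ so small that $\sum_ic_i^2$ and $\operatorname{tr}Q$ are at most $1/L$. Let $U\sim N(0,Q)$ be independent of $V$. Put $R=L\eta$ and
$$\Lambda=\Big\{x:\sum_i\langle x,u_i\rangle^4+x^\top Qx\le1/L\Big\}.$$
By Markov's inequality, $\mathbb P(Z\notin\Lambda)\le CL^2\eta^{4/3}$.

The signed measure $B\mapsto\mathbb E[(1-|U|^2/R^2)\mathbf 1\{V+U\in B\}]$ is at most $\mathbb P(V+U\in B,|U|\le R)$. Let $\nu(x)$ be its density with respect to $N(0,I_d)$. Invert its Laplace transform along $x+\mathrm i\mathbb R^d$. With $z=x+\mathrm iZ$ and $z_i=z^\top u_i$, this gives
$$\nu(x)=\mathbb E\Big[\Psi_Q\Big(1-\frac{\operatorname{tr}Q+z^\top Q^2z}{R^2}\Big)\Big],\qquad\Psi_Q=e^{z^\top Qz/2}\prod_i\cosh(z_i)e^{-z_i^2/2}.\tag{4.12}$$
It remains to show that $\nu(x)\ge1/2$ for $x\in\Lambda$.

Put $a_i=\langle x,u_i\rangle\in[-1,1]$ and $h_i=c_i\cosh^2a_i\le3c_i$. We have $|\cosh(a+\mathrm ib)|^2=\cosh^2a-\sin^2b$ and $\cosh a\le e^{a^2/2}$. Hence
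$$\mathbb E|\Psi_Q|\le\frac{e^{x^\top Qx/2}}{(2\pi)^{d/2}}\int\prod_if_i\Big(\frac{\langle w,u_i\rangle}{|u_i|}\Big)^{c_i}dw,\qquad f_i(y)=\exp\Big(-\frac{\sin^2(\sqrt{c_i}\,y)}{2h_i}-\frac{q_iy^2}2\Big).$$
The substitution $v=\sin b$ gives $\int_{-\pi/2}^{\pi/2}e^{-\sin^2b/(2h)}db\le\sqrt{2\pi h}\,(1+Ch)$. On the period $|\sqrt{c_i}\,y-l\pi|\le\pi/2$ we have $q_iy^2/2\ge q_il^2/c_i$. Summing over periods,
$$\int f_i\le\sqrt{2\pi}\,\cosh(a_i)\,(1+Cc_i)\big(1+2\psi(q_i/c_i)\big).$$
The Brascamp–Lieb inequality and (4.11) now yield
$$\log\mathbb E|\Psi_Q|\le\frac{x^\top Qx}2+\sum_ic_i\Big(\frac{a_i^2}2+Cc_i+2\psi(q_i/c_i)\Big)\le\frac CL.\tag{4.13}$$
The same bound holds for $\Psi_{Q/2}$.

Next, $\mathbb E\{\sum_i|z_i|^4+|z^\top Qz|\}\le C/L$. Also $|\log\cosh v-v^2/2|\le C|v|^4$ for $|v|\le1$. Hence $|\Psi_Q-1|\le CL^{-1/2}$ outside an event of probability $CL^{-1/2}$. By (4.13), the integral of $|\Psi_Q|$ over that exceptional event is at most $CL^{-1/2}$. Therefore $\mathbb E|\Psi_Q-1|\le CL^{-1/2}$.

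Finally, $\operatorname{tr}Q/R^2=1/L$ and $|z^\top Q^2z|\le\operatorname{tr}Q\,(x^\top Qx+Z^\top QZ)$. Moreover,
$$|\Psi_Q|\,Z^\top QZ\le4|\Psi_Q|e^{Z^\top QZ/4}=4e^{x^\top Qx/4}|\Psi_{Q/2}|.$$
So the correction term in (4.12) contributes at most $C/L$. Thus $\nu(x)\ge1-CL^{-1/2}$, which is at least $1/2$ for large $L$. ∎

*Proof of Theorem 2.2.* Take $p=3$ if $\lambda=\gamma$, and $p=4$ otherwise. We may assume $\lambda\le c$. Fix vectors satisfying (4.2) and apply Lemma 4.6.

By (4.3), each standardized block $j\ge1$ satisfies the hypothesis of Lemma 4.8 with $\eta\le C\lambda/\sqrt t$. In particular $\eta^{4/3}\le C\lambda$. Return to the original coordinates, and set the perturbation equal to zero whenever it is too large. We obtain vectors $U_j$ with $|U_j|\le C\lambda$, and sets $\Lambda_j$ with $\mathbb P(G_j\notin\Lambda_j)\le C\lambda$, such that
$$\mathbb P(S_j+U_j\in B)\ge\tfrac12\mathbb P(G_j\in B\cap\Lambda_j)\quad\text{for all Borel }B.$$

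We now use the Nummelin splitting, as in [3]. There are indicators $\chi_j$ satisfying
$$\mathbb P(\chi_j=1,\ S_j+U_j\in B)=\tfrac12\mathbb P(G_j\in B\cap\Lambda_j),$$
with the triples $(S_j,U_j,\chi_j)$ independent of each other and of $S_0,G_0$. Let $J$ be the first $j$ with $\chi_j=1$, and put $U_J=0$ if there is none. Since $\mathbb P(\chi_j=1)\ge1/4$, the latter has probability at most $(3/4)^k\le\lambda$.

Given $J=j$, the vector $S_j+U_j$ is independent of the other blocks and is within $C\lambda$ of $G_j$ in total variation. The first part of (4.4) therefore gives
$$d_{TV}(S+U_J,\ G_0+S_1+\dots+S_k+U_J)\le C\lambda.$$
The vector $G_0$ is independent of the remaining terms. By Lemma 4.4, deleting $U_J$ from the second vector costs at most $C\lambda$. The second part of (4.4) then gives $d_{TV}(S+U_J,G)\le C\lambda$.

Since $|U_J|\le C\lambda$, we conclude that $\mathbb P(x+S\in A)\le\mathbb P(x+G\in A^{C\lambda})+C\lambda$ for all $x$. Lemma 4.5 completes the proof. ∎

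## 5. Proofs of other results

### 5.1. Proofs of Theorems 3.1 and 3.2

By Cramer's rule, the event in Theorem 3.1 is determined by the signs of $\det M$ and $u^\top\operatorname{adj}(M)b-t\det M$. Both are polynomials of degree at most $s$ in $W$, so Theorem 2.3 applies.

For Theorem 3.2, take $W=(X^\top X)^{-1/2}X^\top e$. Its summands have norms $h_{ii}^{1/2}|e_i|$. The vector $(X^\top X)^{1/2}\hat\theta$ is a proximal map evaluated at $(X^\top X)^{1/2}\theta_0+W$. It is therefore a $1$-Lipschitz function of $W$, and Theorem 2.2 applies. ∎

### 5.2. The lower bounds in Remark 2.3

Let $d\le n$ and $X_i=\sqrt d\,\zeta_ie_{J_i}$, where $e_1,\dots,e_d$ is the standard basis. The $J_i$ are uniform on $\{1,\dots,d\}$. The $\zeta_i$ are i.i.d., bounded, centered and of unit variance. All these variables are independent.

First take Rademacher $\zeta_i$, as in [26]. Then $W\in h\mathbb Z^d$ with $h=\sqrt{d/n}$. Each coordinate of $Z$ is at distance at least $h/4$ from $h\mathbb Z$ with probability at least $c$. Hence $\operatorname{dist}(Z,h\mathbb Z^d)\ge ch\sqrt d$ with probability at least $c$. The Prokhorov distance is thus at least $c\min(1,d/\sqrt n)$.

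Next fix a law with $\mathbb E\zeta_i^3=1$, and let $f(x)=d^{-1/2}\sum_j(x_j^3-3x_j)$. Given $(J_i)$, the coordinates of $W$ are independent, and $f(W)$ has the nonrandom conditional mean $\mu=d/\sqrt n$. By Rosenthal's inequality, $\operatorname{Var}f(W)\le C$. Also $\mathbb Ef(Z)=0$ and $\mathbb Ef(Z)^2=6$.

Let $\kappa$ be the Kolmogorov distance between $f(W)$ and $f(Z)$. Integrating the difference of their distribution functions gives $\mu\le2R\kappa+(C+\mu^2)/R$ for every $R>0$. Therefore $\kappa\ge c\min(1,d^2/n)$. ∎

## Appendix. Proofs of some lemmas in Section 4

### A.1. Proof of Lemma 4.4

Let $h(x)=\mathbb P(x+G\in B)$. Bessel's inequality for Hermite polynomials gives $\|\nabla^jh\|_{HS}\le\sqrt{j!}\,s^{-j}$. The case $j=1$ is the last assertion.

For $V_\tau=\sqrt\tau\sum_iY_i+\sqrt{1-\tau}\,Y^*$, Gaussian integration by parts gives
$$\frac d{d\tau}\mathbb Eh(V_\tau)=\frac12\sum_i\Big\{\tau^{-1/2}\mathbb E\langle Y_i,\nabla h(V_\tau)\rangle-\mathbb E\langle\operatorname{Cov}Y_i,\nabla^2h(V_\tau)\rangle\Big\}.$$
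Expand both terms about $V_\tau-\sqrt\tau Y_i$, which is independent of $Y_i$. The terms involving $\nabla^2h$ cancel, so the $i$-th bracket is $O(s^{-3}\mathbb E|Y_i|^3)$. Expanding one order further, and then restoring $Y_i$ in the argument of $\nabla^3h$, shows that the bracket equals
$$\tfrac12\sqrt\tau\,\langle\mathbb EY_i^{\otimes3},\mathbb E\nabla^3h(V_\tau)\rangle+O(s^{-4}\mathbb E|Y_i|^4).$$
Summing over $i$ gives both bounds.

Finally, Cauchy–Schwarz and the covariance bound give $|\sum_i\mathbb EY_{ia}Y_{ib}Y_i|^2\le\sum_i\mathbb EY_{ia}^2Y_{ib}^2$ for all coordinates $a,b$. Summing over $a,b$ bounds $\kappa^2$. ∎

### A.2. Proof of Lemma 4.5

Let $\xi_i'$ be independent copies of $\xi_i$. Put
$$\bar v_i=\tfrac12(\xi_i-\xi_i'),\qquad v_i=\bar v_i\mathbf 1\{|\bar v_i|\le16\beta\},\qquad y_i=\xi_i-v_i.$$
Exchanging $\xi_i$ and $\xi_i'$ on the event $|\bar v_i|\le16\beta$ preserves their joint law. It fixes $y_i$ and changes the sign of $v_i$. Hence $y_i+\varepsilon_iv_i\overset d=\xi_i$.

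Put $B_i=\mathbb Ev_iv_i^\top$. Since $\mathbb E|\bar v_i|^p\le\mathbb E|\xi_i|^p$,
$$\tfrac7{16}I_d\preceq\sum_iB_i\preceq\tfrac12I_d,\qquad\sum_i\mathbb E|v_i|^4\le16\beta^2.$$
Over any set of indices, $\mathbb E\|\sum(v_iv_i^\top-B_i)\|_{HS}^2\le16\beta^2$. The variances of $\sum_i|v_i|^4$ and $\sum_i|v_i|^3$ are at most $C\beta^6$ and $C\beta^4$ respectively. Chebyshev's inequality gives (4.2).

The vector $\xi_i^*=y_i+g_iv_i$ is centered and has the same covariance as $\xi_i$. It also satisfies $\mathbb E|\xi_i^*|^p\le C\mathbb E|\xi_i|^p$. Since $\sum_i\|B_i\|_{HS}^2\le16\beta^2$, a choice of random signs shows that the indices split into two groups on each of which $\sum B_i\succeq I_d/5$.

Outside an event of probability $C\beta^2$, the sum of the $\xi_i^*$ over the first group is conditionally Gaussian with covariance $\succeq I_d/8$. Lemma 4.4 replaces the sum over the second group by a Gaussian vector, at cost $C\beta$. That vector has covariance $\succeq I_d/5$. A second application of Lemma 4.4 then replaces the first group, again at cost $C\beta$. ∎

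### A.3. Proof of Lemma 4.6

Assign the indices independently and uniformly to $4k$ groups, with covariances $\Sigma_j'$. Then
$$\mathbb E\sum_j\Big\|\Sigma_j'-4t\sum_iv_iv_i^\top\Big\|_{HS}^2\le17\beta^2\le t^2/4,$$
provided $c$ is small. So for some assignment $tI_d\preceq\Sigma_j'\preceq8tI_d$ for all $j$.

At most $k$ groups carry more than a fraction $1/k$ of $\sum_i|v_i|^4$. The same holds for $\sum_i|v_i|^p$. Choose $\mathcal I_1,\dots,\mathcal I_k$ among the remaining groups, and merge the other $3k$ groups into $\mathcal I_0$. This gives (4.3) and $\Sigma_0\succeq\frac3{16}I_d$.

The summands $\varepsilon_iv_i$ have vanishing third moments. By Lemma 4.4, both distances in (4.4) are therefore at most $C\beta^2/t^2\le C\lambda$. ∎
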